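\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\MM}{\mathcal{M}}

\begin{document}
\title[Global well-posedness for 1D NLS in $L^p$]{Global well-posedness for the 1D cubic nonlinear Schr\"odinger equation in $L^p$, $1<p<\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the one dimensional cubic nonlinear Schr\"odinger equation, focusing or defocusing, is globally well posed in $L^p$ for every $1<p<\infty$, with persistence of the twisted variable $e^{-it\pa_x^2}u(t)$ in $L^p$. This was known for $9/5<p<13/6$. The new range is optimal: norm inflation occurs for $p=1$ and $p=\infty$. The proof combines tame trilinear estimates with an almost conservation law, obtained by evaluating the perturbation determinant of Killip--Vi\c{s}an--Zhang on the pseudo-conformal transform of the solution.
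\end{abstract}
\maketitle

\section{Introduction}
We study the Cauchy problem
\begin{equation}\label{NLS}
iu_t+u_{xx}+\mu|u|^2u=0,\quad u|_{t=0}=\phi\in L^p(\R),\qquad \mu=\pm1 .
\end{equation}
For $p=2$ it is globally well posed by the theorem of Y.~Tsutsumi \cite{yT}. For $p\ne2$ the group $U(t)\triangleq e^{it\pa_x^2}$ is unbounded on $L^p$, so $u(t)$ cannot be expected to stay in the data space. Zhou \cite{Zhou} found that one should follow instead the \emph{twisted variable} $v(t)\triangleq U(-t)u(t)$. As in \cite{Hglobal} we write
\[
C_{\mathfrak S}(I;L^p)\triangleq\{U(t)v(t)\,|\,v\in C(I;L^p)\},
\]
and we use the corresponding notion of well-posedness.

\begin{defn}\label{WPdef}
Problem (\ref{NLS}) is locally well posed in $L^p$ if for each $M>0$ there is $T>0$ with the following property. Every $\phi$ with $\|\phi\|_{L^p}\le M$ gives rise to a solution $u\in C_{\mathfrak S}([-T,T];L^p)$, which is unique in an auxiliary space, depends continuously on $\phi$, and is the classical solution when $\phi$ is a Schwartz function. The problem is globally well posed in $L^p$ if $T$ can be taken arbitrarily large.
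\end{defn}

Local well-posedness was proved by Zhou \cite{Zhou} for $1<p<2$ and by Hyakuna \cite{Hlocal} for $2<p<4$. Using the splitting method of Vargas--Vega \cite{VV}, Hyakuna obtained global well-posedness for $9/5<p<2$ in \cite{Hjfa} and for $2\le p<13/6$ in \cite{Hglobal}. To our knowledge these are the best results so far in $L^p$.

In this paper we determine all exponents for which (\ref{NLS}) is well posed. In the statement below, $Z^p(I)\subset C(I;L^p)$ is a Banach space defined in Section \ref{function}, and $Q_p(r)$ is given by $2/Q_p(r)+1/r=1-1/p$.

\begin{thm}\label{main}
Let $1<p<\infty$ and $\mu=\pm1$. Then (\ref{NLS}) is globally well posed in $L^p$.

More precisely, for every $\phi\in L^p$ there is a unique solution $u\in C_{\mathfrak S}(\R;L^p)$ whose twisted variable $v$ belongs to $Z^p([-T,T])$ for all $T>0$. The map $\phi\mapsto v\in Z^p([-T,T])$ is Lipschitz on bounded subsets of $L^p$, and $u$ is the $L^2$-solution of \cite{yT} when $\phi\in L^2\cap L^p$. Moreover:
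\begin{enumerate}
\item[(i)] If $2\le p<\infty$, then for all $t\in\R$
\begin{equation}\label{growth}
\|v(t)\|_{L^p}\le C_p\|\phi\|_{L^p}\bigl(1+|t|^{p-1}\|\phi\|_{L^p}^{2p}\bigr)^{2p+2}.
\end{equation}
\item[(ii)] If $2\le p<4$, then $\pa_tv\in L^{p'}_{loc}(\R;L^p)$, and $u\in L^{Q_p(r)}_{loc}(\R;L^r)$ whenever $\frac12-\frac1p<\frac1r<\frac1p$.
\end{enumerate}
\end{thm}

At the two remaining exponents even local well-posedness fails.

\begin{thm}\label{ill}
Let $p=1$ or $p=\infty$, let $\mu=\pm1$, and let $t_*>0$. There are Schwartz solutions $u_n$ of (\ref{NLS}) such that
\[
\|u_n(0)\|_{L^p}\to0,\qquad \|U(-t_*)u_n(t_*)\|_{L^p}\to\infty .
\]
\end{thm}

\begin{rem}
\begin{enumerate}
\item A solution means a solution of the Duhamel equation (\ref{duhamel}). For $p<4$ the cubic term is the pointwise product. For $p\ge4$, where the local result is also new, it is defined by continuous extension; see Proposition \ref{trilinear1}. In all cases the solution map is the unique continuous extension of the flow on Schwartz data.
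\item For $2\le p<3$, (ii) gives $u\in L^4_{loc}(\R;L^6)$, which is a uniqueness class by \cite{Hglobal}. So for $2\le p<13/6$ our solution is the one constructed there. We do not claim that the exponent in (\ref{growth}) is optimal.
\item Gr\"unrock \cite{Grunrock} and Guo \cite{Guo} developed the local theory in Fourier--Lebesgue spaces and in the modulation spaces $M^{2,q}$. Global well-posedness is due to Oh--Wang \cite{OW} in $M^{2,q}$, $2\le q<\infty$, and to Harrop-Griffiths--Killip--Vi\c{s}an \cite{HKV} in $H^s$, $s>-1/2$. For $1<p<2$ these results already give a global solution in a larger space, and what is new here is persistence and continuity in $L^p$. For $p>2$ none of these spaces contains $L^p$.
\item Global results for slowly decaying data with some smoothness are proved in \cite{DSS,Schippa,Klaus1}. Recently Klaus \cite{Klaus2} treated the defocusing equation in $M^{\infty,1}$, and Kotani--Wang--Xu--Zhang \cite{KWXZ} treated both signs for data with five bounded derivatives. The data in these two papers need not decay, but they are bounded and continuous.
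\end{enumerate}
\end{rem}

Section \ref{function} introduces the function spaces and proves the trilinear estimates. For $p\ge2$ we replace Zhou's spaces by a Wiener algebra in the variable $1/t$. This reduces matters to integrals over hyperbolas, of the kind studied on the Fourier side by Gr\"unrock \cite{Grunrock}. Our estimates are tame, so that the life span depends only on the weaker norm of $v$ in $\ell^pL^2$.

Section \ref{global} contains the proof of Theorem \ref{main}. The pseudo-conformal transformation (see e.g. \cite{CCT}) turns $\ell^pL^2$ into $M^{2,p}$. Oh and Wang \cite{OW} controlled the latter norm by summing Galilean translates of the determinant of \cite{KVZ}. The transformation is not a symmetry of (\ref{NLS}). However, after a normalization it only adds a linear term to the equation, and we show that their argument survives this term, down to $t=0$. The case $p<2$ is then deduced from the case $p'>2$ by splitting the data, in the spirit of \cite{VV,Hjfa}. Theorem \ref{ill} is proved in Section \ref{endpoints}.

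\medskip
\textbf{Notations.}
\begin{enumerate}
\item $p'$ is the conjugate exponent of $p$, and $\|\cdot\|_p$ is the norm of $L^p(\R)$. Constants in $\lesssim$ and $\sim$ depend only on the exponents unless we say otherwise.
\item We put $\hat g(\xi)=(2\pi)^{-1/2}\int e^{-ix\xi}g(x)dx$, $g^*(x)=\overline{g(-x)}$ and $\MM_tg=e^{ix^2/4t}g$. Then
\begin{equation}\label{factor}
U(t)g(x)=(2it)^{-1/2}e^{ix^2/4t}\,\widehat{\MM_tg}(x/2t),\qquad t>0 .
\end{equation}
\item A \emph{Schwartz solution} is a solution with data in $\mathcal S(\R)$. It is global and belongs to $C^\infty(\R;\mathcal S)$.
\end{enumerate}
We use freely the Strichartz estimates in $L^6_{t,x}$ and $L^4_tL^\infty_x$, and the uniqueness of solutions in $C(I;L^2)\cap L^6(I\times\R)$. Since $\overline{u(-t)}$ solves the same equation as $u(t)$, we work with $t\ge0$ only.

\section{Function spaces and key estimates}\label{function}
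\subsection{Function spaces}
Throughout, $I=[T_1,T_2]$ with $0\le T_1<T_2<\infty$.

\begin{defn}
\begin{enumerate}
\item $X^p(I)$ is the space of $v\in C(I;L^p)$ with $\pa_tv\in L^1(I;L^p)$, with the norm
\[
\|v\|_{X^p(I)}\triangleq\|v(T_1)\|_p+\|\pa_tv\|_{L^1(I;L^p)} .
\]
This is one of Zhou's spaces, denoted by $X^p_{1,0}(I)$ in \cite{Hglobal}.
\item For a Banach space $E$, $A(I;E)$ is the space of $v\in C(I;E)$ of the form
\begin{equation}\label{rep}
v(t)=h_0+\int_\R e^{i\omega/2t}h(\omega)\,d\omega,\qquad t\in I\setminus\{0\},
\end{equation}
with $h_0\in E$ and $h\in L^1(\R;E)$. The norm is the infimum of $\|h_0\|_E+\|h\|_{L^1(\R;E)}$ over all such representations. We write $A(I)=A(I;\C)$.
\item We put $Z^p(I)\triangleq X^p(I)$ for $1<p<2$ and $Z^p(I)\triangleq A(I;L^p)$ for $2\le p<\infty$. A function belongs to $Z^p([-T,T])$ if $v(t)$ and $\overline{v(-t)}$ belong to $Z^p([0,T])$, and its norm is the sum of the two norms.
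\item For $2\le p<\infty$, $W^p$ is the amalgam space with the norm
\[
\|g\|_{W^p}\triangleq\Bigl(\sum_{n\in\Z}\|g\|_{L^2(n,n+1)}^p\Bigr)^{1/p}\sim\Bigl(\int_\R\|g\|^p_{L^2(x,x+1)}dx\Bigr)^{1/p}.
\]
\end{enumerate}
\end{defn}

Note that $\|g\|_{W^p}\le\min(\|g\|_2,\|g\|_p)$. By the Riemann--Lebesgue lemma, the right side of (\ref{rep}) is continuous up to $t=0$. Thus $A(I;E)$ is a quotient of $E\oplus L^1(\R;E)$ by a closed subspace, and is a Banach space. The norms of $A(I;E)$ and $X^p(I)$ dominate the supremum norm, and do not increase under restriction to a subinterval. Also $\|gv\|_{A(I;E)}\le\|g\|_{A(I)}\|v\|_{A(I;E)}$.

If $T_1>0$ and $G$ is Lipschitz on $J=[1/2T_2,1/2T_1]$, then
\begin{equation}\label{lip}
\|G(1/2t)\|_{A(I)}\lesssim\|G\|_{L^\infty(J)}+|J|\,\|G'\|_{L^\infty(J)} .
\end{equation}
Indeed, extend $G$ to a Lipschitz function supported in $3J$ and use $\|\hat G\|_1^2\lesssim\|G\|_2\|G'\|_2$. Similarly, a smooth function on $[0,T]$ that is constant near $0$ belongs to $A([0,T])$.

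For $T,\delta>0$ we shall use the overlapping intervals
\[
I_k\triangleq[k\delta,(k+2)\delta]\cap[0,T],\qquad 0\le k<T/\delta .
\]
A function that belongs to every $A(I_k;E)$ belongs to $A([0,T];E)$, and
\begin{equation}\label{glue}
\|v\|_{A([0,T];E)}\le C(T,\delta)\sum_k\|v\|_{A(I_k;E)} .
\end{equation}
To see this, extend $v|_{I_k}$ to $[0,T]$ by (\ref{rep}) and use a smooth partition of unity subordinate to the $I_k$ and constant near $0$. The same statement for $X^p$ is obvious.

\subsection{Nonlinear estimates for $p\ge2$}
We define
\begin{align*}
\NN_t(h_1,h_2,h_3)&\triangleq U(-t)\bigl[U(t)h_1\,\overline{U(t)h_2}\,U(t)h_3\bigr],\\
\DD(v_1,v_2,v_3)(t)&\triangleq\int_{T_1}^t\NN_s(v_1(s),v_2(s),v_3(s))\,ds .
\end{align*}
In terms of the twisted variable, the equation on $I$ reads
\begin{equation}\label{duhamel}
v=v(T_1)+i\mu\,\DD(v,v,v).
\end{equation}
The Strichartz estimate gives
\begin{equation}\label{L2tri}
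\|\NN_t(h_1,h_2,h_3)\|_{L^1(I;L^2)}\lesssim|I|^{1/2}\prod_{j=1}^3\|h_j\|_2 .
\end{equation}
Write $y_0=y$, $y_1=y+a$, $y_2=y+a+b$, $y_3=y+b$. By (\ref{factor}), for Schwartz functions,
\begin{align}
\NN_t(h_1,h_2,h_3)(y)&=\frac{e^{-iy^2/4t}}{4\pi t}\bigl[\MM_th_1*(\MM_th_2)^**\MM_th_3\bigr](y)\label{conv}\\
&=\frac1{4\pi t}\iint e^{-iab/2t}h_1(y_1)\overline{h_2(y_2)}h_3(y_3)\,da\,db .\notag
\end{align}
For $\sigma\ne0$ we equip the hyperbola $\Gamma_\sigma=\{ab=\sigma\}$ with the measure $d\nu=da/|a|=db/|b|$, and put
\[
K_\sigma(y)=K_\sigma(h_1,h_2,h_3)(y)\triangleq\int_{\Gamma_\sigma}h_1(y_1)\overline{h_2(y_2)}h_3(y_3)\,d\nu .
\]
Since $da\,db=d\nu\,d\sigma$, we obtain
\begin{equation}\label{NK}
\NN_t(h_1,h_2,h_3)=\frac1{4\pi t}\int_\R e^{-i\sigma/2t}K_\sigma\,d\sigma .
\end{equation}
We estimate $K_\sigma$ for each fixed $\sigma$, by means of the quantity
\[
[g]_\sigma^2\triangleq\sup_{y\in\R}\int_\R\frac{|g(z)|^2}{|\sigma|^{1/2}+|z-y|}\,dz .
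\]
Let $2\le p<\infty$ and $m(\sigma)\triangleq|\sigma|^{-1/p}+|\sigma|^{-1/2}$. Since $(p/2)'>1$, H\"older's inequality for integrals and for sums gives
\begin{equation}\label{bracket}
[g]_\sigma^2\lesssim|\sigma|^{-1/p}\|g\|_p^2,\qquad [g]_\sigma^2\lesssim m(\sigma)\|g\|_{W^p}^2 .
\end{equation}

\begin{lem}\label{kernel}
Let $1<r<\infty$ and $2\le p<\infty$. Then
\begin{align}
\|K_\sigma\|_r&\lesssim\sum_{l=1}^3\|h_l\|_r\prod_{k\ne l}[h_k]_\sigma,\label{K1}\\
\|K_\sigma\|_2&\lesssim\|h_j\|_2\prod_{k\ne j}[h_k]_\sigma\qquad\text{for each }j=1,2,3,\label{K2}\\
\|K_\sigma\|_{W^p}&\lesssim m(\sigma)\prod_{j=1}^3\|h_j\|_{W^p}.\label{K3}
\end{align}
\end{lem}

\begin{proof}
Split $\Gamma_\sigma$ into $\Gamma^1=\{|a|<|b|/2\}$, $\Gamma^3=\{|b|<|a|/2\}$ and the remaining part $\Gamma^2$. We claim that if $i\in\{0,l\}$ and $k\in\{1,2,3\}\setminus\{l\}$, then
\begin{equation}\label{pair}
\int_{\Gamma^l}\int_\R|G(y_i)|\,|g(y_k)|^2\,dy\,d\nu\lesssim\|G\|_1[g]_\sigma^2 .
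\end{equation}
Put $z=y_k-y_i$. On $\Gamma^3$, $z$ is one of $a$, $a+b$, $a-b$, and $|dz/da|\sim1$ because $|db/da|=|b/a|<1/2$. On $\Gamma^1$ the same holds with $a$ and $b$ exchanged. On $\Gamma^2$, $z$ is $\pm a$ or $\pm b$. Hence in all cases $z$ is monotone on each of the at most two components of $\Gamma^l$, and
\begin{equation}\label{zsize}
d\nu\sim\frac{|dz|}{|z|},\qquad |z|\sim\max(|a|,|b|)\ge|\sigma|^{1/2}.
\end{equation}
Taking $y_i$ and $z$ as variables of integration gives (\ref{pair}).

Let $\{j,k,l\}=\{1,2,3\}$, let $h_0$ be a test function, and write $H_i=|h_i(y_i)|$. All integrals below are over $\Gamma^l\times\R$. By H\"older's inequality and (\ref{pair}),
\begin{align*}
\iint H_0H_1H_2H_3&\le\Bigl(\iint H_0^{r'}H_jH_k\Bigr)^{1/r'}\Bigl(\iint H_l^{r}H_jH_k\Bigr)^{1/r}\\
&\lesssim\|h_0\|_{r'}\|h_l\|_r[h_j]_\sigma[h_k]_\sigma .
\end{align*}
This proves (\ref{K1}) by duality. We also have
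\begin{align*}
\iint H_0H_1H_2H_3&\le\Bigl(\iint H_0^2H_k^2\Bigr)^{1/2}\Bigl(\iint H_j^2H_l^2\Bigr)^{1/2}\\
&\lesssim\|h_0\|_2[h_k]_\sigma\|h_j\|_2[h_l]_\sigma ,
\end{align*}
since the proof of (\ref{pair}) is unchanged if $y_i$ and $y_k$ exchange roles. So on each $\Gamma^l$ any of the three functions can carry the $L^2$ norm, and (\ref{K2}) follows.

For (\ref{K3}) put $\rho=|\sigma|^{1/2}$. By reflection and by exchanging $h_1$ and $h_3$, it suffices to treat the part $K'$ of $K_\sigma$ where $a\ge\rho$. The Cauchy--Schwarz inequality gives
\[
|K'(y)|^2\le2[h_1]_\sigma^2\int_\rho^\infty|h_2(y_2)h_3(y_3)|^2\frac{da}a .
\]
For $n\ge0$ let $a_n=\rho+n$ and $b_n=\sigma/a_n$, and let $c_j(x)=\int_{x-3}^{x+3}|h_j|^2$. If $a\in[a_n,a_{n+1}]$, then $|b-b_n|\le1$. The map $(y,a)\mapsto(y_3,y_2)$ is injective and preserves measure. Hence, with $s=p/2$,
\begin{align*}
\int_x^{x+1}|K'|^2dy&\le2[h_1]_\sigma^2\sum_{n\ge0}a_n^{-1}c_2(x+a_n+b_n)c_3(x+b_n)\\
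&\lesssim[h_1]_\sigma^2\,m(\sigma)\Bigl(\sum_{n\ge0}c_2(x+a_n+b_n)^sc_3(x+b_n)^s\Bigr)^{1/s},
\end{align*}
because $\|a_n^{-1}\|_{\ell^{s'}}\lesssim\rho^{-1}+\rho^{-2/p}=m(\sigma)$. The integral in $x$ of the last sum equals
\[
\int_\R c_3(x)^s\sum_{n\ge0}c_2(x+a_n)^s\,dx\lesssim\|h_2\|_{W^p}^p\|h_3\|_{W^p}^p .
\]
Taking the $L^s_x$ norm and using (\ref{bracket}), we get (\ref{K3}).
\end{proof}

Next we consider the time integral. For $\lambda\ne0$ let
\[
e_\lambda(t)\triangleq\int_{T_1}^te^{i\lambda/2s}\,\frac{ds}s,
\]
where the integral is improper if $T_1=0$.

\begin{lem}\label{time}
Let $0<\beta<1$. Then
\[
\sup_{\omega\in\R}\int_\R|\sigma|^{-\beta}\|e_{\omega-\sigma}\|_{A(I)}\,d\sigma\lesssim T_2^{1-2\beta}|I|^\beta .
\]
\end{lem}

\begin{proof}
Let $\lambda>0$; negative $\lambda$ are handled by conjugation. We have $\int_0^te^{i\lambda/2s}ds/s=F(\lambda/2t)$, where, by a rotation of the contour,
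\[
F(x)=\int_x^\infty\frac{e^{iz}}z\,dz=\int_0^\infty\frac{e^{ix}e^{-xr}}{r-i}\,dr .
\]
For $x\ge x_0\triangleq\lambda/2T_2$ we write $e^{-xr}=e^{-x_0r}e^{-r|x-x_0|}$. The function $e^{ix}e^{-r|x-x_0|}$ has the form $\int e^{i\omega x}h(\omega)d\omega$ with $\|h\|_1=1$. Therefore
\begin{equation}\label{ebound}
\|e_\lambda\|_{A(I)}\le2\int_0^\infty\frac{e^{-x_0r}}{\sqrt{1+r^2}}\,dr\le C_\theta\Bigl(\frac{T_2}{|\lambda|}\Bigr)^\theta,\qquad0<\theta\le1 .
\end{equation}
Since dilations act continuously on $L^1$, the map $\lambda\mapsto e_\lambda\in A(I)$ is continuous for $\lambda\ne0$. If $T_1>0$, then (\ref{lip}) gives also $\|e_\lambda\|_{A(I)}\lesssim|I|/T_1$. Thus
\[
\|e_\lambda\|_{A(I)}\lesssim g(\lambda)\triangleq\min\bigl\{(T_2/|\lambda|)^{(1-\beta)/2},\ T_2/|\lambda|,\ |I|/T_1\bigr\}.
\]
Both $g$ and $|\sigma|^{-\beta}$ are symmetric and decreasing. By the rearrangement inequality it suffices to bound $\int|\lambda|^{-\beta}g(\lambda)d\lambda$. If $|I|\ge T_2/2$, the first two entries of the minimum give $CT_2^{1-\beta}$, which is enough. Otherwise $T_1\ge T_2/2$, and the last two entries give $CT_2(T_2^2/|I|)^{-\beta}$.
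\end{proof}

By (\ref{L2tri}) and Minkowski's inequality, $\DD(v_1,v_2,v_3)$ is a Bochner integral in $L^2$ when $v_j\in A(I;L^2)$. Let $\chi_n$ be the characteristic function of $[-n,n]$ in the space variable.

\begin{prop}\label{trilinear1}
Let $2\le p<\infty$ and $\kappa(I)\triangleq T_2^{1-2/p}|I|^{1/p}$. For $v_j\in A(I;L^p)$ the limit
\[
\DD(v_1,v_2,v_3)\triangleq\lim_{n\to\infty}\DD(\chi_nv_1,\chi_nv_2,\chi_nv_3)
\]
exists in $A(I;L^p)$. It agrees with the Bochner integral if also $v_j\in A(I;L^2)$. For $r\in\{2,p\}$ and each $j$,
\begin{equation}\label{D1}
\|\DD(v_1,v_2,v_3)\|_{A(I;L^r)}\lesssim\kappa(I)\|v_j\|_{A(I;L^r)}\prod_{k\ne j}\|v_k\|_{A(I;L^p)} .
\end{equation}
Moreover, let $\eta_2,\eta_p>0$ and let $E$ be $L^2\cap L^p$ with the norm
\begin{equation}\label{Enorm}
\|g\|_E\triangleq\|g\|_{W^p}+\eta_2\|g\|_2+\eta_p\|g\|_p .
\end{equation}
Then, with a constant independent of $\eta_2$ and $\eta_p$,
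\begin{equation}\label{D2}
\|\DD(v_1,v_2,v_3)\|_{A(I;E)}\lesssim\bigl(\kappa(I)+|I|^{1/2}\bigr)\prod_{j=1}^3\|v_j\|_{A(I;E)} .
\end{equation}
\end{prop}

\begin{proof}
Let $h_j\in L^2$, $v_j=e^{i\omega_j/2t}h_j$ and $\omega=\omega_1-\omega_2+\omega_3$. Then
\begin{equation}\label{atom}
\DD(v_1,v_2,v_3)(t)=\frac1{4\pi}\int_\R e_{\omega-\sigma}(t)K_\sigma(h_1,h_2,h_3)\,d\sigma .
\end{equation}
For $h_j\in\mathcal S$ and $T_1>0$ this follows from (\ref{NK}) and Fubini's theorem. Both sides are continuous in $h_j\in L^2$, by (\ref{L2tri}), (\ref{K2}), (\ref{bracket}) and Lemma \ref{time}. The case $T_1=0$ follows by dominated convergence, using (\ref{ebound}).

By Lemma \ref{kernel} and (\ref{bracket}), for $r\in\{2,p\}$,
\[
\|K_\sigma\|_r\lesssim|\sigma|^{-1/p}\|h_j\|_r\prod_{k\ne j}\|h_k\|_p,\qquad
\|K_\sigma\|_E\lesssim m(\sigma)\prod_{k=1}^3\|h_k\|_E .
\]
Lemma \ref{time} with $\beta=1/p$ and $\beta=1/2$ now bounds (\ref{atom}) in $A(I;L^r)$ and in $A(I;E)$, with the constants of (\ref{D1}) and (\ref{D2}), uniformly in $\omega$.

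We integrate these bounds over representations (\ref{rep}) of $v_1,v_2,v_3$, regarding $h_0$ as a point mass at $\omega=0$. This proves the estimates for $\chi_nv_j$, since $\chi_n$ maps $L^p$ boundedly into $L^2$. Finally, $\chi_n$ is a contraction and converges strongly to the identity on each of $A(I;L^2)$, $A(I;L^p)$ and $A(I;E)$. The remaining assertions follow by trilinearity.
\end{proof}

In particular, if $v\in A(I;L^p)$ solves (\ref{duhamel}), $u=U(t)v$ and $u_n=U(t)\chi_nv$, then $\mu|u_n|^2u_n$ converges to $-(iu_t+u_{xx})$ in the sense of distributions.

\subsection{Nonlinear estimates for $p<2$}
The first two estimates below are variants of those in \cite{Zhou,Hjfa}. The third will allow us to control the $L^p$ norm by an $L^2$ norm.

\begin{prop}\label{trilinear2}
Let $1<r\le p<2$, $r_2,r_3\in(1,2]$ and $T>0$. There are $\theta>0$ and $C=C(T)$ such that, for $I\subset[0,T]$,
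\begin{align}
\|\DD(v_1,v_2,v_3)\|_{X^p(I)}&\le C|I|^\theta\|v_1\|_{X^p(I)}\|v_2\|_{X^r(I)}\|v_3\|_{X^r(I)},\label{X1}\\
\|\DD(v_1,v_2,v_3)\|_{X^2(I)}&\le C|I|^\theta\|v_1\|_{X^2(I)}\|v_2\|_{X^{r_2}(I)}\|v_3\|_{X^{r_3}(I)} .\label{X2}
\end{align}
If $I\subset[t_0,T]$ with $t_0>0$, then also
\begin{equation}\label{X3}
\|\DD(v_1,v_2,v_3)\|_{X^p(I)}\le C(t_0,T)|I|^\theta\|v_1\|_{X^p(I)}\|v_2\|_{X^2(I)}\|v_3\|_{X^2(I)} .
\end{equation}
All three estimates remain true if the arguments of $\DD$ are permuted.
\end{prop}

\begin{proof}
Write $v_j(t)=v_j(T_1)+\int_I1_{\{s<t\}}\pa_sv_j(s)ds$. By Minkowski's inequality and density, it suffices to estimate $\NN_t(h_1,h_2,h_3)$ in $L^1(I;L^p)$ or $L^1(I;L^2)$ for time-independent $h_j\in\mathcal S$. Let $S$ be the intersection of $I$ with a dyadic interval $[2^k,2^{k+1}]$. Since $\sum_S|S|^\theta\lesssim|I|^\theta$, it suffices to prove (\ref{X1}) and (\ref{X2}) on $S$.

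By (\ref{conv}) and Young's inequality, for $1\le\rho\le2$ and any order of the arguments,
\[
\|\NN_t\|_{L^1(S;L^\rho)}\lesssim\|h_1\|_\rho\|h_2\|_1\|h_3\|_1 .
\]
Choose $\rho\in[1,2]$ with $1/p=(1-2/r')/\rho+1/r'$. Multilinear interpolation with (\ref{L2tri}), with parameter $2/r'$, gives (\ref{X1}) with the factor $|S|^{1/r'}$.

The norm $\|U(t)h\|_{L^2(S;L^\infty)}$ is bounded by $C\|h\|_1$ and by $C|S|^{1/4}\|h\|_2$. Hence it is bounded by $C|S|^{1/(2\rho')}\|h\|_\rho$ for $1<\rho\le2$. As $\|\NN_t\|_2\le\|h_1\|_2\|U(t)h_2\|_\infty\|U(t)h_3\|_\infty$, we get (\ref{X2}).

We turn to (\ref{X3}), and let constants depend on $t_0$ and $T$. Call $h$ the function to be measured in $L^p$. In (\ref{conv}), the convolution of the other two factors has the form
\[
B_t(x)=\int_\R e^{i(y^2\pm z^2)/4t}g_1(y)g_2(z)\,dz,\qquad y=x\mp z,
\]
where $g_1,g_2$ are the two $L^2$ functions, up to conjugation. Normalize $\|g_1\|_2=\|g_2\|_2=1$. We must estimate $B_t*h_t$, where $h_t$ is $\MM_th$ or $(\MM_th)^*$.

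The part of $B_t$ where $|y-z|<1$ has $L^1$ norm at most $2$, so it contributes at most $C|I|\|h\|_p$. For $D=1,2,4,\dots$ let $B^D$ be the part where $D\le|y-z|<2D$. Partition $\R$ into intervals $J$ of length $D$, and let $B^{D,J}$ be the part of $B^D$ where $y\in J$. For fixed $x$, the map $z\mapsto y^2\pm z^2$ is at most two-to-one on the domain of integration, and its derivative has modulus $2|y-z|\ge2D$. Plancherel's theorem in the variable $1/4t$ therefore gives
\[
\|B^{D,J}\|_{L^2(I\times\R)}\lesssim D^{-1/2}\|g_1\|_{L^2(J)}\|g_2\|_{L^2(5J)} .
\]
Moreover, $B^{D,J}_t$ is supported in an interval of length $O(D)$. Summing over $J$ by the Cauchy--Schwarz inequality, we find
\[
\|B^D\|_{L^2(I;L^1)}\lesssim1,\qquad\|B^D\|_{L^2(I;L^2)}\lesssim D^{-1/2}.
\]
By (\ref{factor}), $\|\widehat{h_t}\|_\infty=(2t)^{1/2}\|U(t)h\|_\infty$. Consequently
\begin{align*}
\|B^D_t*h_t\|_{L^1(I;L^1)}&\lesssim|I|^{1/2}\|h\|_1,\\
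\|B^D_t*h_t\|_{L^1(I;L^2)}&\lesssim D^{-1/2}|I|^{1/4}\|h\|_2 .
\end{align*}
Interpolation gives $\|B^D_t*h_t\|_{L^1(I;L^p)}\lesssim D^{-1/p'}|I|^{1/4}\|h\|_p$. This is summable in $D$ because $p>1$.
\end{proof}

The proof shows that $u=U(t)v\in L^2(I;L^\infty)$ for $v\in X^p(I)$. Also $\|u(t)\|_{p'}\lesssim t^{1/2-1/p}\|v(t)\|_p$. So for $p<2$ the cubic term defined by density is the pointwise product.

\section{Proof of Theorem \ref{main}}\label{global}
\subsection{A key global bound}
Theorem \ref{main} will follow by approximation from a bound for Schwartz solutions.

\begin{thm}\label{key}
Let $1<p<\infty$ and $T,M>0$. The twisted variable of every Schwartz solution with $\|\phi\|_p\le M$ belongs to $Z^p([0,T])$, and
\[
\|v\|_{Z^p([0,T])}\le C(p,T,M).
\]
If $p\ge2$, it also satisfies (\ref{growth}).
\end{thm}

We need the following result of Killip--Vi\c{s}an--Zhang. For $q\in L^2$ and $j\ge1$ put
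\[
\alpha_j(q)\triangleq\frac{\mu^{j-1}}j\operatorname{Re}\operatorname{tr}\Bigl\{\bigl[(\tfrac12-\pa_x)^{-1/2}q\,(\tfrac12+\pa_x)^{-1}\bar q\,(\tfrac12-\pa_x)^{-1/2}\bigr]^j\Bigr\}.
\]

\begin{lem}{\rm(\cite[Lemmas 4.1, 4.2 and Proposition 4.3]{KVZ}; see also \cite{OW})}\label{KVZ}
There are absolute constants $C_0>0$ and $c_0\in(0,1/2)$ such that, with
\[
H(q)\triangleq C_0\int_\R\frac{\log(2+|\xi|)}{1+|\xi|}|\hat q(\xi)|^2d\xi,
\]
the following hold.
\begin{enumerate}
\item The Hilbert--Schmidt norm of $(\frac12-\pa_x)^{-1/2}q(\frac12+\pa_x)^{-1/2}$ is at most $H(q)^{1/2}$. In particular $|\alpha_j(q)|\le H(q)^j/j$.
\item $\alpha_1(q)=\int_\R(1+\xi^2)^{-1}|\hat q(\xi)|^2d\xi$.
\item The sum $\alpha(q)\triangleq\sum_{j\ge1}\alpha_j(q)$ is conserved by Schwartz solutions of
\begin{equation}\label{NLS2}
\pa_sq=i(q_{xx}+2\mu|q|^2q)
\end{equation}
as long as $H(q)<c_0$.
\end{enumerate}
\end{lem}

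By (1), $\alpha$ is a $C^1$ function on the open set $\{H<c_0\}\subset L^2$, and the series may be differentiated term by term. Clearly $\alpha$ is invariant under translations and constant phase rotations. If $q$ solves (\ref{NLS2}), then so does $e^{-inx-in^2s}q(s,x+2ns)$. Hence $q\mapsto\alpha(e^{-inx}q)$ is conserved as well. Its derivative in the direction $i(q_{xx}+2\mu|q|^2q)$ therefore vanishes at every $q\in\mathcal S$ with $H(e^{-inx}q)<c_0$.

\subsection{Proof of Theorem \ref{key}}
We may assume $\phi\ne0$. There are five steps.

\medskip
\textbf{Step 1.} We first control the amalgam norm.

\begin{prop}\label{apriori}
Let $2\le p<\infty$. There is $c_*=c_*(p)>0$ such that every Schwartz solution satisfies
\[
\|v(t)\|_{W^p}\lesssim\|\phi\|_{W^p}\qquad\text{for }0\le t\le c_*\|\phi\|_{W^p}^{-2}.
\]
\end{prop}

\begin{proof}
For $t>0$ define $q(t)\in\mathcal S$ by
\[
\hat q(t,y)=\sqrt t\,e^{iy^2/4t}v(t,y).
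\]
By (\ref{conv}), $\MM_t\NN_t(v,v,v)=\frac12t^{-5/2}\widehat{|q|^2q}$. Since $\pa_tv=i\mu\NN_t(v,v,v)$, we obtain
\begin{equation}\label{qeq}
\pa_tq=\frac i{4t^2}\bigl(q_{xx}+2\mu|q|^2q\bigr)+\frac q{2t}.
\end{equation}
For $n\in\Z$ put $q_n=e^{-inx}q$. Then $\alpha_1(q_n)=t\,a_n(t)$ and $H(q_n)=t\,b_n(t)$, where
\[
a_n(t)=\int\frac{|v(t,y)|^2}{1+(y-n)^2}dy,\qquad
b_n(t)=C_0\int\frac{\log(2+|y-n|)}{1+|y-n|}|v(t,y)|^2dy .
\]
Let $Y(t)=\|a_n(t)\|_{\ell^{p/2}}$. By Young's inequality, $Y(t)\sim\|v(t)\|_{W^p}^2$, and $Y$ is continuous on $[0,\infty)$. The sequence $\log(2+|n|)/(1+|n|)$ belongs to $\ell^{p'}$, so Young's inequality gives also
\begin{equation}\label{bn}
\|b_n(t)\|_{\ell^p}\le C_1Y(t).
\end{equation}

Suppose that $Y\le3Y(0)$ on $[0,t_1]$, where $t_1\le c_*\|\phi\|_{W^p}^{-2}$. If $c_*$ is small, then $H(q_n)<c_0$ on $(0,t_1]$ for all $n$. The first term on the right of (\ref{qeq}) does not contribute to the derivative of $\alpha(q_n)$. As $\alpha_j$ is homogeneous of degree $2j$, it follows that
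\[
\frac d{dt}\alpha(q_n)=\frac1t\sum_{j\ge1}j\,\alpha_j(q_n).
\]
The quadratic term cancels when we divide $\alpha$ by $t$:
\[
\Bigl|\frac d{dt}\frac{\alpha(q_n)}t\Bigr|=\frac1{t^2}\Bigl|\sum_{j\ge2}(j-1)\alpha_j(q_n)\Bigr|\le2b_n(t)^2 .
\]
We also have $|\alpha(q_n)/t-a_n(t)|\le t\,b_n(t)^2$. In particular $\alpha(q_n)/t\to a_n(0)$ as $t\downarrow0$. Hence
\[
|a_n(t)-a_n(0)|\le t\,b_n(t)^2+2\int_0^tb_n(s)^2ds .
\]
Taking the $\ell^{p/2}$ norm and using (\ref{bn}), we get, for $t\le t_1$ and $c_*$ small,
\[
Y(t)\le Y(0)+27C_1^2t_1Y(0)^2\le2Y(0).
\]
A continuity argument finishes the proof.
\end{proof}

\textbf{Step 2.} We prove the bound in $Z^p$ for $p\ge2$. The scaling $u\mapsto\lambda u(\lambda^2t,\lambda x)$ replaces $(T,M)$ by $(\lambda^{-2}T,\lambda^{1-1/p}M)$, and multiplies the norm of $v$ in $A([0,T];L^p)$ by $\lambda^{1-1/p}$. It preserves $T^{p-1}M^{2p}$ and the inequality (\ref{growth}), but it multiplies $TM^2$ by $\lambda^{-2/p}$. Since $p<\infty$, we may therefore assume
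\begin{equation}\label{normal}
TM^2=c_*,\qquad\text{so that}\qquad T^{p-1}M^{2p}\sim T^{-1}.
\end{equation}
Proposition \ref{apriori} now gives $\|v(t)\|_{W^p}\lesssim M$ on all of $[0,T]$.

Let $\delta=cT^2$, where $c=c(p)$ is small, and fix one of the intervals $I_k$. Define $E$ by (\ref{Enorm}) with
\[
\eta_2=M/\|v(k\delta)\|_2,\qquad\eta_p=M/\|v(k\delta)\|_p .
\]
Then $\|v(k\delta)\|_E\lesssim M$, and by (\ref{normal})
\[
M^2\bigl(\kappa(I_k)+|I_k|^{1/2}\bigr)\lesssim c^{1/p}+c^{1/2}.
\]
By (\ref{D2}) and the contraction principle, (\ref{duhamel}) has a solution $\tilde v\in A(I_k;E)$ with initial value $v(k\delta)$ and norm $O(M)$. Since $\tilde v\in A(I_k;L^2)$, the function $U(t)\tilde v$ is a solution in $C(I_k;L^2)\cap L^6(I_k\times\R)$. Hence $\tilde v=v$, and
\begin{equation}\label{local}
\|v\|_{A(I_k;E)}\lesssim M,\qquad\|v\|_{A(I_k;L^p)}\le C_2\|v(k\delta)\|_p .
\end{equation}
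By induction $\|v\|_{A(I_k;L^p)}\le C_2^{k+1}M$. There are $O(1+T^{-1})$ intervals, so (\ref{glue}) gives the desired bound.

\medskip
\textbf{Step 3.} We prove (\ref{growth}), keeping the setting of Step 2. If $T\ge1$, there are $O(1)$ intervals and $\|v(t)\|_p\lesssim M$ on $[0,T]$. Let $T<1$, $k\ge1$ and $\Lambda=T^{-p}$. We estimate (\ref{atom}) in $L^p$ at a fixed $t\in I_k$, splitting $K_\sigma$ according to the size of $\max(|a|,|b|)$.

Consider first the part where $\max(|a|,|b|)>\Lambda$. By (\ref{zsize}), for this part (\ref{K1}) holds with $[\,\cdot\,]_{\sigma}$ replaced by $[\,\cdot\,]_{\tilde\sigma}$, where $\tilde\sigma=\max(|\sigma|,\Lambda^2)$. We have $m(\tilde\sigma)\le2\Lambda^{-1/p}|\sigma|^{-1/(2p)}$. By (\ref{bracket}) and Lemma \ref{time} with $\beta=1/(2p)$, this part is bounded by
\[
C\Lambda^{-1/p}\,T\,\eta_p^{-1}\prod_j\|h_j\|_E .
\]
For the other part we use $|e_\lambda(t)|\le|I_k|/k\delta\le2$ and
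\[
\iint_{|a|,|b|\le\Lambda}|h_1(y_1)h_2(y_2)h_3(y_3)|\,da\,db\lesssim\Lambda^{1/2}\prod_j\|h_j\|_{L^2(y-2\Lambda,y+2\Lambda)} .
\]
Each factor in the product is $O(\Lambda^{1/2}\|h_j\|_{W^p})$ in $L^p_y\cap L^\infty_y$. So this part is bounded by $C\Lambda^2\prod_j\|h_j\|_E$.

We integrate over a representation of $v$ in $A(I_k;E)$ and use (\ref{normal}) and (\ref{local}). This gives
\[
\sup_{t\in I_k}\|v(t)\|_p\le(1+CT)\|v(k\delta)\|_p+CT^{-2p-1}M .
\]
On $I_0$ we have $\|v(t)\|_p\lesssim M$. Iterating $O(T^{-1})$ times, we get $\|v(t)\|_p\lesssim T^{-2p-2}M$ on $[0,T]$. In view of (\ref{normal}), the choice $M=\|\phi\|_p$ gives (\ref{growth}).

\medskip
\textbf{Step 4.} We estimate differences of solutions.

\begin{prop}\label{difference}
Let $1<p<\infty$, and let $v,\tilde v\in Z^p([0,T])$ be solutions of (\ref{duhamel}) with norms at most $B$. Then
\begin{equation}\label{diffp}
\|v-\tilde v\|_{Z^p([0,T])}\le C(T,B)\|v(0)-\tilde v(0)\|_p .
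\end{equation}
If $p\ge2$, and $u,\tilde u$ are Schwartz solutions with $\|u(0)\|_p,\|\tilde u(0)\|_p\le M$, then
\begin{equation}\label{diff2}
\sup_{0\le t\le T}\|u(t)-\tilde u(t)\|_2\le C(T,M)\|u(0)-\tilde u(0)\|_2 .
\end{equation}
\end{prop}

\begin{proof}
On $I_k$ the difference $w=v-\tilde v$ satisfies
\begin{equation}\label{weq}
w=w(k\delta)+i\mu\bigl[\DD(w,v,v)+\DD(\tilde v,w,v)+\DD(\tilde v,\tilde v,w)\bigr].
\end{equation}
Apply (\ref{D1}) or (\ref{X1}) with $r=p$. If $\delta=\delta(T,B)$ is small, we get $\|w\|_{Z^p(I_k)}\le2\|w(k\delta)\|_p$. Induction and (\ref{glue}) give (\ref{diffp}).

For (\ref{diff2}), Step 2 bounds $v$ and $\tilde v$ in $A([0,T];L^p)$ in terms of $T$ and $M$. Step 2 with exponent $2$ shows that $w\in A([0,T];L^2)$. We now repeat the argument, using (\ref{D1}) with $r=2$.
\end{proof}

\textbf{Step 5.} Finally let $1<p<2$. Fix $r\in(1,p)$, and a smooth $\zeta:\C\to[0,1]$ with $\zeta(z)=0$ for $|z|\le1$ and $\zeta(z)=1$ for $|z|\ge2$. For $L>0$ the function $\psi=\zeta(\phi/L)\phi$ is in $\mathcal S$, and
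\[
\|\psi\|_p\le M,\qquad\|\psi\|_r^r\le L^{r-p}M^p,\qquad\|\phi-\psi\|_2^2\le(2L)^{2-p}M^p .
\]
Let $\tilde u$ be the solution with data $\psi$, let $\tilde v$ be its twisted variable, and put $w=v-\tilde v$. All the norms below are finite and depend continuously on the time interval, since the solutions are Schwartz.

Choose $L=L(T,M)$ so that $\|\psi\|_r\le\varepsilon$, where $\varepsilon=\varepsilon(T)$ is small. By (\ref{X1}) with all exponents equal to $r$, and a continuity argument, $\|\tilde v\|_{X^r([0,T])}\le2\varepsilon$. Then (\ref{X1}) gives $\|\tilde v\|_{X^p([0,T])}\le M+C(T)\varepsilon^2\|\tilde v\|_{X^p([0,T])}$, whence
\begin{equation}\label{tildev}
\|\tilde v\|_{X^p([0,T])}\le2M .
\end{equation}

Next we bound $w$ in $L^2$. For a small $t_0=t_0(T,M)\in(0,T)$, (\ref{X1}) gives $\|v\|_{X^p([0,t_0])}\le2M$. After decreasing $t_0$, (\ref{weq}) and (\ref{X2}) give $\|w\|_{X^2([0,t_0])}\le2\|\phi-\psi\|_2$. By the dispersive estimate,
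\[
\|u(t_0)\|_{p'}+\|\tilde u(t_0)\|_{p'}\lesssim t_0^{1/2-1/p}M .
\]
Since $2<p'<\infty$, we can apply (\ref{diff2}) with exponent $p'$ to the solutions $u(t_0+\cdot)$ and $\tilde u(t_0+\cdot)$. We conclude that
\[
\sup_{t_0\le t\le T}\|w(t)\|_2=\sup_{t_0\le t\le T}\|u(t)-\tilde u(t)\|_2\le B=B(T,M).
\]

Now let $I=[T_1,T_2]\subset[t_0,T]$. We expand $\DD(\tilde v+w,\tilde v+w,\tilde v+w)-\DD(\tilde v,\tilde v,\tilde v)$ into seven terms, each of which contains $w$. By (\ref{X2}) and (\ref{tildev}),
\[
\|w\|_{X^2(I)}\le B+C|I|^\theta\bigl(M+\|w\|_{X^2(I)}\bigr)^2\|w\|_{X^2(I)} .
\]
So $\|w\|_{X^2(I)}\le2B$ whenever $|I|\le\delta(T,M)$. To estimate $w$ in $X^p(I)$, we use (\ref{X1}) with $r=p$ for the terms with one factor $w$, and (\ref{X3}) for those with two or three. This gives
\[
\|w\|_{X^p(I)}\le\|w(T_1)\|_p+C|I|^\theta\bigl(M^2\|w\|_{X^p(I)}+B^2M+B^2\|w\|_{X^p(I)}\bigr).
\]
After decreasing $\delta(T,M)$, we have $\|w\|_{X^p(I)}\le2\|w(T_1)\|_p+M$. We iterate this over $[t_0,T]$. Together with (\ref{tildev}) and the bound on $[0,t_0]$, this yields $\|v\|_{X^p([0,T])}\le C(T,M)$. Theorem \ref{key} is proved. \qed

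\subsection{Proof of Theorem \ref{main}}
Let $\phi\in L^p$, and take $\phi_n\in\mathcal S$ with $\phi_n\to\phi$ in $L^p$. By Theorem \ref{key} and (\ref{diffp}), the twisted variables $v_n$ converge in $Z^p([0,T])$ for every $T$. By (\ref{D1}) or (\ref{X1}), the limit $v$ solves (\ref{duhamel}). It inherits the bounds of Theorem \ref{key}, including (i). Uniqueness and the Lipschitz dependence follow from (\ref{diffp}). If $\phi\in L^2\cap L^p$, we can let $\phi_n\to\phi$ in $L^2$ as well, so $u$ is the solution of \cite{yT}.

For (ii) we use the estimate $\|U(s)g\|_{L^{Q_p(r)}(\R;L^r)}\lesssim\|\hat g\|_p$, which holds for $2\le p<4$ and $\frac12-\frac1p<\frac1r<\frac1p$ by \cite[Theorem 5]{HT}. Note that $\widehat{\MM_th}=U(-1/4t)\hat h$. As in \cite{Hlocal,Hglobal}, (\ref{factor}) and the substitution $s=1/4t$ give
\[
\|U(t)h\|_{L^{Q_p(r)}([0,T];L^r)}\lesssim T^{\frac12-\frac1p}\|h\|_p .
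\]
By the Hausdorff--Young inequality, $\|\NN_t\|_p\lesssim t^{-1}\prod_j\|\widehat{\MM_th_j}\|_{3p'}$. So the case $r=Q_p(r)=3p'$ gives
\[
\|\NN_t(h_1,h_2,h_3)\|_{L^{p'}([0,T];L^p)}\lesssim T^{1-\frac2p}\prod_j\|h_j\|_p .
\]
By (\ref{rep}) and Minkowski's inequality, both bounds extend to functions in $A([0,T];L^p)$. This proves (ii). It also shows that $U(t)\chi_nv\to u$ in $L^{3p'}([0,T]\times\R)$, so the cubic term is the pointwise product. \qed

\section{Proof of Theorem \ref{ill}}\label{endpoints}
\subsection{The case $p=1$}
Here the inflation comes from the logarithmic phase in modified scattering. We use \cite[Theorem 1(c)]{IT}, which in our normalization implies the following. Let $\varepsilon>0$, and let $\Psi(\xi)=\delta e^{-\xi^2}$ with $\delta>0$ sufficiently small. Then there is $\phi$ with $\|(1+|x|)\phi\|_2\le\varepsilon$ whose $L^2$-solution satisfies
\[
\lim_{t\to\infty}\|v(t)-G_t\|_2=0,\qquad\widehat{G_t}=\Psi e^{\frac{i\mu}2\Psi^2\log t}.
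\]
The function $(\Psi^2)''$ vanishes at two points only. So van der Corput's lemma shows that $\|G_t\|_\infty\to0$. On the other hand $\langle v(t),G_t\rangle\to\|\Psi\|_2^2>0$. Hence $\|v(t)\|_1\to\infty$.

Fix $t_1$ with $\|v(t_1)\|_1>1/\varepsilon$, and approximate $\phi$ in $L^1\cap L^2$ by Schwartz functions. By the continuity of the flow in $L^2$ and Fatou's lemma, we find a Schwartz solution $\tilde u$ with $\|\tilde u(0)\|_1\lesssim\varepsilon$ and $\|U(-t_1)\tilde u(t_1)\|_1>1/\varepsilon$. Scaling preserves the $L^1$ norm, and moves $t_1$ to $t_*$. \qed

\subsection{The case $p=\infty$}
By scaling we may take $t_*=1$. We let a narrow packet disperse next to a wide background that is supported in $x>0$. Only the positive frequencies cross the background and acquire a phase, and this produces a Hilbert transform.

Fix a real $b\in C_c^\infty((0,\infty))$, and $h$ with $\hat h\in C_c^\infty(\R)$. Let $u_R$ be the solution with data
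\[
\phi_R(x)=b(x/R)+h(Rx),
\]
and define $k(t)$ by
\[
\hat k(t,\xi)=\hat h(\xi)\exp\Bigl(2i\mu\int_0^tb(2s\xi)^2ds\Bigr).
\]
We claim that
\begin{equation}\label{limit}
\liminf_{R\to\infty}\|U(-1)u_R(1)\|_\infty\ge\|k(1)\|_\infty .
\end{equation}
In the proof, constants may depend on $b$ and $h$. We put $P=i\pa_t+\pa_x^2$, and we write $F\approx G$ if $\|F-G\|_{L^1([0,1];L^2)}=O(R^{-3/2})$. Let
\begin{gather*}
w_1=b(x/R)e^{i\mu tb(x/R)^2},\qquad w_2=U(t)[k(t,R\,\cdot)],\\
\tilde w_2=(2it)^{-1/2}R^{-1}e^{ix^2/4t}\,\hat k\Bigl(t,\frac x{2tR}\Bigr),\qquad w_3=\frac{2\mu t^2}{x^2}\,w_1^2\,\overline{\tilde w_2}.
\end{gather*}
Since $\|\pa_x^2w_1\|_2=O(R^{-3/2})$, we have $Pw_1+\mu|w_1|^2w_1\approx0$.

For $g\in\mathcal S$ we have $\|(\MM_t-1)g(R\,\cdot)\|_2\lesssim t^{-1/2}R^{-3/2}\|xg\|_2$. We apply this in (\ref{factor}) with $g=k(t)$ and with $g=i\pa_tk(t)$. The result is
\[
w_2\approx\tilde w_2,\qquad Pw_2\approx-2\mu b(x/R)^2\tilde w_2\approx-2\mu|w_1|^2w_2 .
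\]
Also $\|w_2\|_2\lesssim R^{-1/2}$ and $\|w_2\|_\infty\lesssim\min(1,R^{-1}t^{-1/2})$, so that $|w_2|^2\approx0$.

Finally, $w_3=R^{-3}e^{-ix^2/4t}\gamma(t,x/R)$, where $\gamma$ is smooth, independent of $R$, and supported in a compact subset of $(0,1]\times(0,\infty)$. Hence $\|w_3(t)\|_2=O(R^{-5/2})$, and direct differentiation gives
\[
Pw_3\approx-\frac{x^2}{2t^2}w_3\approx-\mu w_1^2\overline{w_2}.
\]

Altogether, $w=w_1+w_2+w_3$ is uniformly bounded, $w(0)=\phi_R$, and $Pw+\mu|w|^2w\approx0$. Let $e=u_R-w$. Then $\bigl||u_R|^2u_R-|w|^2w\bigr|\lesssim|e|+|e|^3$. For $I\subset[0,1]$ and $S(I)=L^\infty(I;L^2)\cap L^6(I\times\R)$, the Strichartz estimate gives
\[
\|e\|_{S(I)}\lesssim\|e(T_1)\|_2+|I|\,\|e\|_{S(I)}+\|e\|_{S(I)}^3+R^{-3/2}.
\]
A continuity argument on a bounded number of intervals yields $\|e(1)\|_2=O(R^{-3/2})$ for large $R$. As $\|(U(-1)-1)w_1(1)\|_2\le\|\pa_x^2w_1(1)\|_2$, it follows that
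\[
\|U(-1)u_R(1)-w_1(1)-k(1,R\,\cdot)\|_2=O(R^{-3/2}).
\]
For large $R$, $w_1(1)$ vanishes on $[-1,1]$. Thus $[U(-1)u_R(1)](y/R)\to k(1,y)$ in $L^2_{loc}$, which proves (\ref{limit}).

Now let $0<\varepsilon<1$. The Fourier multiplier $\mathcal T$ with symbol $1_{\{\xi<0\}}+e^{2i\mu\varepsilon^2}1_{\{\xi>0\}}$ is a multiple of the identity plus a nonzero multiple of the Hilbert transform. So it is unbounded for the supremum norm, and we can choose $h$ as above with $\|h\|_\infty\le\varepsilon$ and $\|\mathcal Th\|_\infty>1/\varepsilon$. As $b\ge0$ increases to $\varepsilon1_{(0,\infty)}$, the function $k(1)$ converges uniformly to $\mathcal Th$, by dominated convergence on the Fourier side. Fix $b$ with $0\le b\le\varepsilon$ and $\|k(1)\|_\infty>1/\varepsilon$. Then $\|\phi_R\|_\infty\le2\varepsilon$, while $\|U(-1)u_R(1)\|_\infty>1/\varepsilon$ for large $R$ by (\ref{limit}). \qed

\begin{thebibliography}{99}
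\bibitem{CCT} M. Christ, J. Colliander, and T. Tao, {\em Asymptotics, frequency modulation, and low regularity ill-posedness for canonical defocusing equations}, Amer. J. Math. {\bf 125} (2003), 1235--1293.

\bibitem{DSS} B. Dodson, A. Soffer, and T. Spencer, {\em Global well-posedness for the cubic nonlinear Schr\"odinger equation with initial data lying in $L^p$-based Sobolev spaces}, J. Math. Phys. {\bf 62} (2021), 071507.

\bibitem{Grunrock} A. Gr\"unrock, {\em Bi- and trilinear Schr\"odinger estimates in one space dimension with applications to cubic NLS and DNLS}, Int. Math. Res. Not. (2005), no. 41, 2525--2558.

\bibitem{Guo} S. Guo, {\em On the 1D cubic nonlinear Schr\"odinger equation in an almost critical space}, J. Fourier Anal. Appl. {\bf 23} (2017), 91--124.

\bibitem{HKV} B. Harrop-Griffiths, R. Killip, and M. Vi\c{s}an, {\em Sharp well-posedness for the cubic NLS and mKdV in $H^s(\R)$}, Forum Math. Pi {\bf 12} (2024), e6.

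\bibitem{Hjfa} R. Hyakuna, {\em Local and global well-posedness, and $L^{p'}$-decay estimates for 1D nonlinear Schr\"odinger equations with Cauchy data in $L^p$}, J. Funct. Anal. {\bf 278} (2020), 108511.

\bibitem{Hlocal} R. Hyakuna, {\em Well-posedness for the 1D cubic nonlinear Schr\"odinger equation in $L^p$, $p>2$}, Nonlinear Anal. {\bf 226} (2023), 113154.

\bibitem{Hglobal} R. Hyakuna, {\em Global well-posedness for the 1D cubic nonlinear Schr\"odinger equation in $L^p$, $p>2$}, arXiv:2506.08554.

\bibitem{HT} R. Hyakuna and M. Tsutsumi, {\em On existence of global solutions of Schr\"odinger equations with subcritical nonlinearity for $\widehat L^p$-initial data}, Proc. Amer. Math. Soc. {\bf 140} (2012), 3905--3920.

\bibitem{IT} M. Ifrim and D. Tataru, {\em Global bounds for the cubic nonlinear Schr\"odinger equation (NLS) in one space dimension}, Nonlinearity {\bf 28} (2015), 2661--2675.

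\bibitem{KVZ} R. Killip, M. Vi\c{s}an, and X. Zhang, {\em Low regularity conservation laws for integrable PDE}, Geom. Funct. Anal. {\bf 28} (2018), 1062--1090.

\bibitem{Klaus1} F. Klaus, {\em Wellposedness of NLS in modulation spaces}, J. Fourier Anal. Appl. {\bf 29} (2023); arXiv:2204.04957.

\bibitem{Klaus2} F. Klaus, {\em Global well-posedness of defocusing cubic NLS in $M^{\infty,1}(\R)$}, arXiv:2609.29147.

\bibitem{KWXZ} S. Kotani, Y. Wang, J. Xu, and S. Zhang, {\em Global flows for the cubic nonlinear Schr\"odinger equation without decay assumptions}, arXiv:2609.23324.

\bibitem{OW} T. Oh and Y. Wang, {\em Global well-posedness of the one-dimensional cubic nonlinear Schr\"odinger equation in almost critical spaces}, J. Differential Equations {\bf 269} (2020); arXiv:1806.08761.

\bibitem{Schippa} R. Schippa, {\em On smoothing estimates in modulation spaces and the nonlinear Schr\"odinger equation with slowly decaying initial data}, J. Funct. Anal. {\bf 282} (2022), 109352.

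\bibitem{yT} Y. Tsutsumi, {\em $L^2$-solutions for nonlinear Schr\"odinger equations and nonlinear groups}, Funkcial. Ekvac. {\bf 30} (1987), 115--125.

\bibitem{VV} A. Vargas and L. Vega, {\em Global wellposedness for 1D nonlinear Schr\"odinger equation for data with an infinite $L^2$ norm}, J. Math. Pures Appl. {\bf 80} (2001), 1029--1044.

\bibitem{Zhou} Y. Zhou, {\em Cauchy problem of nonlinear Schr\"odinger equation with initial data in Sobolev space $W^{s,p}$ for $p<2$}, Trans. Amer. Math. Soc. {\bf 362} (2010), 4683--4694.
\end{thebibliography}
\end{document}
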